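\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the island theorems for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
A $k$-island is a non-empty set of vertices, each having at most $k$
neighbors outside the set. Esperet and Ochem showed, by three separate
discharging arguments, that large graphs on a fixed surface have small
islands. We give a short proof of their theorems, with better
constants. For a graph embedded in a surface of Euler characteristic
$\chi$, and $\gamma=\max(0,-\chi)$, we show that:
\begin{enumerate}
\item more than $69\gamma$ vertices force a 4-island of size at most 3;
\item if there is no triangle, more than $50\gamma$ vertices force a
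  2-island of size at most 10;
\item if the girth is at least 6, more than $325\gamma$ vertices force
  a 1-island of size at most 10 (the earlier bound was 16).
\end{enumerate}
Statement (1) is a double count. Statements (2) and (3) have a common
proof, which uses the embedding only to bound the number of edges of
the graph and of one induced subgraph.
\end{abstract}

\maketitle

\section{Introduction}

A vertex coloring that is not proper can still be useful if its
\emph{monochromatic components}, the connected components of the
subgraphs induced by the color classes, have few vertices. Such
colorings are surveyed by Wood~\cite{W18}. They can often be found
greedily, as follows. A \emph{$k$-island} of a graph is a non-empty
vertex set $X$ in which no vertex has more than $k$ neighbors outside
$X$, and its \emph{size} is $|X|$. If each vertex has a list of $k+1$
colors, any coloring of the rest of the graph extends to $X$ with no
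monochromatic edge leaving $X$. So small islands lead to small
monochromatic components.

\smallskip

Islands were introduced by Esperet and Ochem~\cite{EO16}. Their main
result \cite[Theorems 1, 5 and 8]{EO16} concerns a connected
$n$-vertex graph $G$ embeddable in a surface of Euler characteristic
$\chi$. If $n>-72\chi$, then $G$ has a 4-island of size at most 3, and
also a 2-island of size at most 10 when $G$ is triangle-free. If
$n>-357\chi$ and $G$ has girth at least 6, then $G$ has a 1-island of
size at most 16. Each statement has its own discharging proof. The last
two proofs move charge along facial walks, and then need a further
stage to turn nonnegative charges into a bound on $n$.

\smallskip

Dvo\v{r}\'ak and Norin~\cite{DN17} later found a short and general
argument based on separators. It shows that large graphs on a fixed
surface have 3-islands of bounded size, and 1-islands of bounded size
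if the girth is at least 5, which settles two conjectures
from~\cite{EO16}. However, the islands it produces are only as small as
the pieces left by repeated use of a separator theorem, and it does not
give the sizes 3, 10 and 16.

\smallskip

Here we reprove the three theorems of Esperet and Ochem, with no loss
in any constant and with no connectivity assumption. Writing
$\gamma=\max(0,-\chi)$, we show in Section~\ref{sec:island} that $G$ has
\begin{enumerate}
\item a 4-island of size at most 3 if $n>69\gamma$
  (Theorem~\ref{th:four});
\item a 2-island of size at most 10 if it is triangle-free and
  $n>50\gamma$ (Theorem~\ref{th:sparse});
\item a 1-island of size at most 10 if it has girth at least 6 and
  $n>325\gamma$ (Theorem~\ref{th:sparse}).
\end{enumerate}
The list-coloring theorems of~\cite{EO16} follow
(Theorems~\ref{th:col5} and~\ref{th:col23}).

\smallskip

For (1), we weight the corners of the embedding and add up the weights
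in two ways. For (2) and (3), we note that in a graph with no small
$k$-island, the vertices of degree $k+2$ induce a subgraph of large
girth. We apply Euler's formula to this subgraph as well as to the
whole graph, and after that faces play no role. A single round of
discharging between adjacent vertices finishes both cases. The only
outside result we need is Euler's formula.

\section{Embedded graphs}

Graphs are finite and simple, and surfaces are compact, connected and
without boundary; see~\cite{MT01} for the terminology. From now on,
$\Sigma$ is a surface, orientable or not, $\chi$ is its Euler
characteristic, and $\gamma=\max(0,-\chi)$. Embeddings need not be
cellular.

If a graph with $n\ge1$ vertices and $m$ edges is embedded in $\Sigma$
with $f$ faces, then
\begin{equation}\label{eq:euler}
n-m+f\ge\chi\ge-\gamma .
\end{equation}
Indeed, Euler's formula gives $n-m+f=\chi$ for cellular embeddings. Any
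embedding can be made cellular by adding edges (loops and parallel
edges being allowed), and adding an edge never increases $n-m+f$.

Suppose that the minimum degree is at least 2. The edges at a vertex
$v$ cut a small disc around $v$ into $d(v)$ \emph{corners}. The
\emph{degree} of a face is the number of corners lying in it, which is
also the total length of its boundary walks. The face degrees add up to
$2m$. Every boundary walk contains a cycle, so the degree of a face is
at least the girth, and a face of degree 3 is bounded by a triangle.

This gives the usual edge bound. Let $h\ge3$. If a graph with $n\ge0$
vertices and $m$ edges embeds in $\Sigma$ and has no cycle of length
less than $h$, then
\begin{equation}\label{eq:girth}
(h-2)\,m\le h\,(n+\gamma).
\end{equation}
This is clear for $n=0$, and a vertex of degree at most 1 can be
deleted by induction. In the remaining case $hf\le 2m$, and
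\eqref{eq:girth} follows from~\eqref{eq:euler}.

\section{Small islands in embedded graphs}\label{sec:island}

\begin{thm}\label{th:four}
Every graph embeddable in $\Sigma$ with more than $69\gamma$ vertices
has a 4-island of size at most 3.
\end{thm}

\begin{proof}
Let $G$ be embedded in $\Sigma$ with $n\ge1$ vertices, $m$ edges and
$f$ faces, and suppose that it has no such island. Then {\bf (A)} all
degrees are at least 5, {\bf (B)} vertices of degree 5 are pairwise
non-adjacent, {\bf (C)} a vertex of degree 6 has at most one neighbor
of degree 5, and {\bf (D)} every triangle has a vertex of degree at
least 7.

Give weight 56 to each corner at a vertex of degree 5, and weight 40 to
each corner at a vertex of degree at least 7. A corner at a vertex of
degree 6 gets weight 42 if one of its two edges leads to a vertex of
degree 5, and weight 49 otherwise. Since
\[
5\cdot56\;=\;7\cdot40\;=\;2\cdot42+4\cdot49\;=\;280,
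\]
{\bf (A)} and {\bf (C)} show that the weight around each vertex is at
least 280.

A face of degree $\ell$ has weight at most $138(\ell-2)$. For
$\ell\ge4$ this holds because $56\ell\le138(\ell-2)$. For $\ell=3$, one
corner has weight 40 by {\bf (D)}. By {\bf (B)}, the other two weigh at
most $56+42=98$ if one of them is at a vertex of degree 5, and at most
$49+49=98$ otherwise.

Summing over the vertices and over the faces, and
using~\eqref{eq:euler}, we get
\[
280\,n\le138\,(2m-2f)\le276\,(n+\gamma).
\]
Hence $n\le69\gamma$.
\end{proof}

The configurations excluded by {\bf (A)}--{\bf (D)} are among those
used in~\cite{EO16}. Sharing out each vertex among its corners is an
idea of Lebesgue~\cite{L40}, whose shares are equal. Here the shares at
a vertex of degree 6 are made unequal, in order to handle triangles
with degrees 5, 6 and 7.

\smallskip

The passage from islands to colorings is due to Esperet and Ochem, and
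we include it for completeness.

\begin{thm}\label{th:col5}
Every graph embeddable in $\Sigma$ can be colored from any lists of
size 5 so that every monochromatic component has at most
$\max(3,69\gamma)$ vertices, and at most $69\gamma$ vertices lie in
monochromatic components with more than 3 vertices.
\end{thm}

\begin{proof}
By Theorem~\ref{th:four}, we can repeatedly delete a 4-island of size
at most 3 from the current graph until a set $R$ of at most $69\gamma$
vertices remains. Color $R$ arbitrarily from the lists. Then restore
the islands in reverse order, giving each restored vertex a color that
is not used on its at most four neighbors outside its island in the
current graph. Every monochromatic component lies in $R$ or in a single
island.
\end{proof}

We turn to the two remaining theorems, which are proved together.

\begin{thm}\label{th:sparse}
Let $G$ be an $n$-vertex graph embeddable in $\Sigma$.
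\begin{enumerate}[(i)]
\item If $G$ is triangle-free and $n>50\gamma$, then $G$ has a 2-island
  of size at most 10.
\item If $G$ has girth at least 6 and $n>325\gamma$, then $G$ has a
  1-island of size at most 10.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k=2$ in case (i) and $k=1$ in case (ii), and suppose that $G$ has
no $k$-island of size at most 10. Then all degrees are at least $k+1$.
Call a vertex \emph{low}, \emph{flat} or \emph{high} according as its
degree is $k+1$, $k+2$, or larger. Let $F$ be the subgraph induced by
the flat vertices. The vertex set of a cycle of $F$ is a $k$-island, so
$F$ has no cycle of length less than 11. Applying~\eqref{eq:girth} to
$G$ with $h=2+4/k$, and to $F$ with $h=11$, gives
\begin{equation}\label{eq:two}
\sum_{v\in V(G)}\bigl(d(v)-k-2\bigr)\le(k+2)\gamma,
\qquad
\sum_{v\in V(F)}\bigl(9d_F(v)-22\bigr)\le22\gamma .
\end{equation}
The embedding will not be used again.

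\smallskip

A \emph{peninsula at $v$} is a vertex set $X$ containing $v$, such that
$v$ has at most $k+1$ neighbors outside $X$ and every other vertex of
$X$ has at most $k$. The \emph{rank} $r(v)$ is the least size of a
peninsula at $v$ (note that $V(G)$ is one). For each $v$ with
$r(v)\le4$, fix a smallest peninsula $X_v$ at $v$. As $X_v$ is not a
$k$-island, $v$ has exactly $k+1$ neighbors outside $X_v$. Draw an
\emph{arc} from $v$ to each of them, and say that these arcs have rank
$r(v)$. Thus the vertices of rank 1 are the low vertices, and they send
arcs to all their neighbors.

\begin{claim}\label{cl:glue}
Let $w$ be a vertex of degree $k+j$.
\begin{enumerate}[(a)]
\item The ranks of any $j$ arcs entering $w$ add up to at least 10.
\item If the ranks of some $j-1$ arcs entering $w$ add up to $s$, then
  $r(w)\le s+1$.
\end{enumerate}
\end{claim}

To see this, let $u_1,\dots,u_t$ be the tails of the given arcs, and
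put $Y=\{w\}\cup X_{u_1}\cup\dots\cup X_{u_t}$. One of the $k+1$
neighbors of $u_i$ outside $X_{u_i}$ is $w$, so every vertex of
$Y\setminus\{w\}$ has at most $k$ neighbors outside $Y$. The vertex $w$
has at most $k+j-t$. Hence $Y$ is a $k$-island if $t=j$, and a
peninsula at $w$ if $t=j-1$. Since $|Y|\le1+\sum_i r(u_i)$, the claim
follows.

\smallskip

We discharge with the following constants. Here $p_5=0$, and the last
four columns record $c_1=p_1$ and $c_i=p_i+9$ for $i\ge2$.
\[
\begin{array}{c|c|cccc|cccc}
    & W   & p_1 & p_2 & p_3 & p_4 & c_1 & c_2 & c_3 & c_4\\ \hline
k=1 & 101 & 51  & 28  & 12  & 4   & 51  & 37  & 21  & 13\\
k=2 & 119 & 43  & 16  & 4   & 0   & 43  & 25  & 13  & 9
\end{array}
\]
They are chosen so that $(k+1)p_1-W=9k-8$ and
\begin{equation}\label{eq:p}
p_1+9-(k+1)p_2=4,\qquad p_i-(k+1)p_{i+1}\le4\quad(2\le i\le4).
\end{equation}

A vertex $v$ starts with charge $9d_F(v)-22$ if it is flat, and with
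charge $W(d(v)-k-2)$ otherwise. By~\eqref{eq:two}, the total charge is
at most $((k+2)W+22)\gamma$. There are two rules. {\bf (R1)} Each high
vertex pays 9 to each flat neighbor. {\bf (R2)} The head of each arc of
rank $i$ pays $p_i$ to its tail. In particular, a vertex of rank at
most $i\le5$ receives at least $(k+1)p_i$ by {\bf (R2)}.

We show that every vertex $w$ ends with charge at least $9k-8$. Write
$d(w)=k+j$.

\smallskip

Suppose that $w$ is low ($j=1$). By (a), no arc enters $w$, so it ends
with $-W+(k+1)p_1=9k-8$.

\smallskip

Suppose that $w$ is flat ($j=2$), with $\mu$ low neighbors. After {\bf
(R1)} its charge is $9(k+2-\mu)-22=9k-4-9\mu$. By (a), at most one arc
enters $w$. So $\mu=1$ if an arc of rank 1 enters $w$, and $\mu=0$
otherwise. If no arc enters $w$, we are done. If an arc of rank $i$
does, then $w$ pays $p_i$, and by (b) it receives at least
$(k+1)p_{i+1}$. By~\eqref{eq:p}, it keeps at least $9k-8$.

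\smallskip

Suppose that $w$ is high ($j\ge3$). It starts with $(j-2)W$. Under the
two rules together, it pays at most $c_i$ to a neighbor that sends it
an arc of rank $i$, and at most 9 to any other neighbor. Note that
$c_1\ge c_2\ge c_3\ge c_4\ge9$. By (a), one of the rows of the
following table applies; in particular, if $j=3$ and an arc of rank 1
enters $w$, then at most one other arc does, since $1+4+4<10$. Each row
subtracts the payments of $w$ to its $k+j$ neighbors. The second and
third rows also count what $w$ receives: there (b) gives $r(w)\le3$ and
$r(w)\le4$, respectively.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|l|l|r|r}
$j$ & arcs entering $w$ & final charge is at least & $k=1$ & $k=2$\\ \hline
3 & no rank 1, at most two of rank $\le3$
  & $W-2c_2-(k+1)c_4$ & 1 & 42\\
3 & exactly two, of ranks 1 and 1
  & $W-2c_1-(k+1)(9-p_3)$ & 5 & 18\\
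3 & exactly two, of ranks 1 and 2
  & $W-c_1-c_2-(k+1)(9-p_4)$ & 3 & 24\\
3 & rank 1, and perhaps one of rank $\ge3$
  & $W-c_1-c_3-9(k+1)$ & 11 & 36\\
4 & at most three of rank $\le2$
  & $2W-3c_1-(k+1)c_3$ & 7 & 70\\
5 & at most four of rank 1
  & $3W-4c_1-(k+1)c_2$ & 25 & 110\\
$\ge6$ & arbitrary
  & $(j-2)W-(k+j)c_1$ & $\ge47$ & $\ge132$
\end{tabular}
\end{center}

In every row the final charge is at least $9k-8$. Therefore
$(9k-8)n\le((k+2)W+22)\gamma$. This reads $10n\le498\gamma$ for $k=2$
and $n\le325\gamma$ for $k=1$, contrary to the hypothesis.
\end{proof}

Bringing charge to low vertices along short paths of flat vertices, and
gluing such paths into islands, are ideas from~\cite{EO16}, where the
paths follow faces. What replaces the faces here is the second
inequality in~\eqref{eq:two}. It gives a surplus to the flat vertices
with no low neighbor, so the demand of a low vertex can branch out and
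shrink at each step until it is absorbed. The toroidal examples
in~\cite{EO16} show that the size 10 in (ii) cannot be lowered below 7.

\smallskip

Repeating the proof of Theorem~\ref{th:col5} with
Theorem~\ref{th:sparse} in place of Theorem~\ref{th:four} gives the
other two coloring theorems.

\begin{thm}\label{th:col23}
Let $G$ be a graph embeddable in $\Sigma$. Suppose that either $G$ is
triangle-free, the lists have size 3 and $N=50\gamma$, or $G$ has girth
at least 6, the lists have size 2 and $N=325\gamma$. Then $G$ can be
colored from the lists so that every monochromatic component has at
most $\max(10,N)$ vertices, and at most $N$ vertices lie in
monochromatic components with more than 10 vertices.
\end{thm}

In particular, planar graphs of girth at least 6 can be colored from
lists of size 2 with monochromatic components of at most 10 vertices.
The bound in \cite[Theorem 10]{EO16} is 12.

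\medskip

\noindent\textbf{Related results.} Bounds on the number of edges also
drive the island theorem of Dvo\v{r}\'ak and Norin~\cite{DN17}, where
they are combined with separators, and the work of Hendrey and
Wood~\cite{HW19} on list colorings of sparse graphs with small
monochromatic components. The way ranks propagate in
Claim~\ref{cl:glue}(b) resembles bootstrap percolation, whose link with
islands is studied in~\cite{DN17}. For planar graphs of girth at least
6, Axenovich, Ueckerdt and Weiner~\cite{AUW15} obtain colorings from
lists of size 2 in which every monochromatic component is a path of
length at most 14. Our argument does not control the shape of the
components.

\end{document}
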